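\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sch}{\mathbf S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\bG}{\mathbf\Gamma}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[A criterion for spectral asymptotics of Hankel operators]
{A criterion for spectral asymptotics of compact self-adjoint Hankel operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pushnitski and Yafaev found the eigenvalue asymptotics of Hankel matrices whose
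entries are $j^{-1}(\log j)^{-\alpha}$ times a trigonometric polynomial, up to
smooth errors. We show that their formula is a lower bound for every compact
self-adjoint Hankel operator, and we give a necessary and sufficient condition
for equality. As a consequence, the polynomial can be replaced by an arbitrary
Bohr almost periodic sequence exactly when $\alpha\notin[1/2,1)$, and the optimal
number of differences to be controlled in the errors is $[\alpha+1/2]$. The
proofs rest on localization and symmetry principles that allow singular supports
to overlap. They also show that singularities of an integral kernel at zero and
at a positive point contribute independently, a question that had been left open.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Hankel matrices with oscillating entries}
A sequence $h$ defines the Hankel matrix $\Gamma(h)=\{h(j+k)\}_{j,k\ge0}$ in
$\ell^2(\Z_+)$. If $h$ is real and $\Gamma(h)$ is compact, we write
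$\pm\lambda_n^\pm(\Gamma(h))$ for the positive and negative eigenvalues, ordered
by decreasing modulus and padded with zeros. Throughout, $\alpha>0$,
$p=1/\alpha$, $x_\pm=\max\{\pm x,0\}$, and
\[
q(j)=j^{-1}(\log j)^{-\alpha}\quad(j\ge2),\qquad q(0)=q(1)=0,\qquad
q_\zeta(j)=\zeta^{-j}q(j)\quad(\zeta\in\T).
\]

The main theorem of Pushnitski and Yafaev \cite[Theorem 5.7]{PY} concerns real
sequences given by \emph{finite} sums
$h(j)=\sum_\zeta\zeta^{-j}(b(\zeta)q(j)+g_\zeta(j))$. The iterated differences of
each error $g=g_\zeta$ are required to satisfy
\begin{equation}\label{err}
g^{(k)}(j)=o\bigl(j^{-1-k}(\log j)^{-\alpha}\bigr),\quad j\to\infty,
\qquad k=0,\dots,M,
\end{equation}
where $M=[\alpha]+1$ if $\alpha\ge1/2$ and $M=0$ otherwise. The conclusion is
\begin{equation}\label{weyl}
\lim_{n\to\infty}n^\alpha\lambda_n^\pm(\Gamma(h))=a^\pm,
\end{equation}
where
\begin{equation}\label{apm}
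a^\pm=\varkappa\Bigl(b(1)_\pm^p+b(-1)_\pm^p+\sum_{\Im\zeta>0}|b(\zeta)|^p\Bigr)^\alpha,
\qquad
\varkappa=2^{-\alpha}\pi^{1-2\alpha}B\bigl(\tfrac p2,\tfrac12\bigr)^\alpha .
\end{equation}
Our aim is to determine exactly when this formula holds.

\subsection{The criterion}
The coefficients $b(\zeta)$ can be recovered from $h$ by Abel summation. Put
\begin{equation}\label{bdef}
f_h(z)=\sum_{j\ge0}h(j)z^{j+1},\qquad
b_h(\zeta)=\lim_{r\to1}\,(1-r)|\log(1-r)|^\alpha f_h'(r\zeta).
\end{equation}
Let $\cZ(h)\subset\T$ be the set where this limit exists and is finite, and put
$b_h=0$ elsewhere. With $b=b_h$, formula \eqref{apm} defines
$a^\pm\in[0,\infty]$ for any real $h$. We set
$\Sigma(h)=\sum_{\zeta\in\T}|b_h(\zeta)|^p$.

Fix an integer $m>\alpha$. Let $d\mu=(1-|z|^2)^{-2}dA$ be the invariant measure
on the unit disc $\D$, where $dA$ is area, and put
\[
u_h=(z^{m-1}f_h)^{(m)}=\sum_{j\ge0}(j+1)\cdots(j+m)h(j)z^j,\qquad
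U_h(z)=(1-|z|^2)^mu_h(z).
\]
We also need the constant
$\sigma_m=\frac14\bigl(2^m(m-1)!\bigr)^pB\bigl(\frac{mp-1}2,\frac12\bigr)$.

\begin{theorem}\label{main}
Let $h$ be any real sequence such that $\Gamma(h)$ is compact.
\begin{enumerate}
\item[(i)] We have $\liminf_{n\to\infty}n^\alpha\lambda_n^\pm(\Gamma(h))\ge a^\pm$.
\item[(ii)] Let $\Sigma(h)<\infty$. Then \eqref{weyl} holds for both signs if and
only if
\begin{equation}\label{crit}
\lim_{\lambda\to0}\lambda^p\mu\{|U_h|>\lambda\}=\sigma_m\Sigma(h).
\end{equation}
\item[(iii)] Let $\lambda_n^\pm(\Gamma(h))=O(n^{-\alpha})$ for both signs, and let
$1,-1\in\cZ(h)$. Then
\[
\limsup_{n\to\infty}n\lambda_n^\pm(\Gamma(h))^p=(a^\pm)^p+E/2
\]
with the same $E\ge0$ for both signs. Moreover, $C^{-1}D\le E\le CD$, where
$C=C(\alpha,m)$ and
$D=\limsup_{\lambda\to0}\lambda^p\mu\{|U_h|>\lambda\}-\sigma_m\Sigma(h)$.
\end{enumerate}
\end{theorem}

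Parts (i) and (ii) play the roles of Bessel's inequality and Parseval's identity.
Part (iii) says that any excess is divided equally between the two signs. We
identify the excess only up to constant factors, and we do not estimate the
remainder in \eqref{weyl}.

\subsection{Almost periodic entries}
The next result has hypotheses on the entries alone. A sequence $v$ is Bohr
(respectively Besicovitch) almost periodic if it is a limit of finite sums
$\sum c_\zeta\zeta^{-j}$ in the uniform norm (respectively in the seminorm
$\limsup_N(N^{-1}\sum_{j\le N}|v(j)|^2)^{1/2}$). We write
$\widehat v(\zeta)=\lim_NN^{-1}\sum_{j\le N}v(j)\zeta^j$.

\begin{theorem}\label{ap}
Let $h$ and $v$ be real sequences with
\[
h(j)=v(j)q(j)+\sum_{\ell=1}^L\zeta_\ell^{-j}g_\ell(j),\qquad\zeta_\ell\in\T,
\]
where every $g_\ell$ satisfies \eqref{err} with $M=[\alpha+1/2]$. Assume one of
the following:
\begin{enumerate}
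\item[(a)] $\alpha<1/2$ and $v$ is Besicovitch almost periodic;
\item[(b)] $\alpha<1$ and $v(j)=\int_\T\zeta^{-j}d\nu(\zeta)$ for a finite complex
measure $\nu$;
\item[(c)] $\alpha\ge1$ and $v$ is Bohr almost periodic.
\end{enumerate}
Then $\Gamma(h)$ is compact, and \eqref{weyl}, \eqref{apm} hold with
$b=\widehat v$. In case \textup{(c)} the value $a^\pm=\infty$ is allowed.
\end{theorem}

Trigonometric polynomials are covered for every $\alpha$, so this contains
\cite[Theorem 5.7]{PY}. As an example with a dense set of frequencies, let
$\alpha<1/2$, let $\theta$ be irrational and let $v(j)=\{j\theta\}-1/2$. Then
$a^\pm=\frac\varkappa{2\pi}(\sum_{k\ge1}k^{-p})^\alpha$.

Neither the value of $M$ nor the gap between (a) and (c) can be improved.

\begin{theorem}\label{sharp}
\textup{(i)} If $0\le M<[\alpha+1/2]$, there is a real sequence $g$ satisfying
\eqref{err} for which the singular values of $\Gamma(g)$ are not $O(n^{-\alpha})$.

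\textup{(ii)} If $1/2\le\alpha<1$ and $s>1$, there is a real Bohr almost periodic
sequence $v$ with $\sum|\widehat v(\zeta)|^s<\infty$ for which the singular values
of $\Gamma(vq)$ are not $O(n^{-\alpha})$.
\end{theorem}

Thus the formula holds for all Bohr almost periodic $v$ if and only if
$\alpha\notin[1/2,1)$.

\subsection{Related work}
The sequence $q$ was treated in \cite{II}, and singular values for finitely many
frequencies in \cite{III}. The results of \cite{II,III,PY} are surveyed in
\cite{Y}; we know of no extension of \eqref{weyl} to infinitely many frequencies.
The error estimates used in those papers come from \cite{I}, where it is remarked
that the value of $M$ is probably not optimal. Theorem~\ref{ap} lowers it by one
when $\alpha\ge1$ has fractional part less than $1/2$. In \cite[Section 6.4]{PY}
the authors ask whether singularities of an integral kernel at $t=0$ and at
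$t_0>0$ interact. Corollary~\ref{local} shows that they do not at leading order.

Order estimates for singular values are characterized by the theorems of Peller
and Semmes \cite{Pel,Sem}. Lemma~\ref{equiv} is a routine asymptotic form of
these; see \cite{Hyt} for asymptotic interpolation in general. The logarithmic
spectral density of truncated Hankel matrices, found by Widom \cite{Wid} for the
Hilbert matrix and by Fedele \cite{Fed} for piecewise continuous symbols, is a
close relative of \eqref{apm}.

\subsection{Main ideas of the approach}
As in \cite{PY}, we use a localization principle and a symmetry principle. There
they are stated in terms of singular supports on the circle. Here the singular
support may be the whole circle, so we separate singularities inside the disc, in
the hyperbolic metric. This is in the spirit of the theorem of Axler, Chang,
Sarason and Volberg on compact products of Hankel operators \cite{ACS,Vol}. The
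tool is the representation of $\Gamma(h)$ as a superposition of rank one Hankel
operators, which goes back to Coifman and Rochberg \cite{CR}.

A normal families argument then shows that the existence of the single limit
$b_h(\zeta)$ is enough to split $b_h(\zeta)q_\zeta$ off from $h$. The splitting is
additive both for singular values and for the distribution function of $U_h$, and
comparing the two remainders gives the criterion. The lower bound is proved
separately, by testing $\Gamma(h)$ on reproducing kernels placed along radii.

\subsection{The structure of the paper}
Section~2 contains the operator theory. The two principles are proved in
Sections~3 and~4. Section~5 proves Theorem~\ref{main}, and Section~6 proves
Theorems~\ref{ap} and~\ref{sharp}. Integral operators are treated in Section~7.
Sequences may be complex unless stated otherwise.

\section{Operator theoretic input}

The main result of this section is Lemma~\ref{equiv}, which relates the singular
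values of $\Gamma(h)$ to the level sets of $U_h$.

\subsection{Notation}
For a compact operator $A$, let $n(\lambda;A)$ be the number of singular values
$s_k(A)$ above $\lambda$. If $A=A^*$, let $n_\pm(\lambda;A)$ be the number of
eigenvalues of $\pm A$ above $\lambda$. For a function $\phi$ on $\D$, put
$n(\lambda;\phi)=\mu\{|\phi|>\lambda\}$. For operators and functions alike, set
\[
\Delta_p=\limsup_{\lambda\to0}\lambda^pn(\lambda;\cdot),\qquad
\delta_p=\liminf_{\lambda\to0}\lambda^pn(\lambda;\cdot),
\]
and define $\Delta_p^\pm$, $\delta_p^\pm$ in the same way from $n_\pm$. Then
$\Delta_p^\pm=\limsup n(\lambda_n^\pm)^p$ and
$\delta_p^\pm=\liminf n(\lambda_n^\pm)^p$. The ideals $\Sch_{p,\infty}$ and
$\Sch^0_{p,\infty}$ are defined by $\Delta_p<\infty$ and $\Delta_p=0$. The Schatten
classes are denoted by $\Sch_s$, and
$\|A\|_{p,\infty}^p=\sup_\lambda\lambda^pn(\lambda;A)$.

We use the Ky Fan inequalities
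\[
n(\lambda_1+\lambda_2;A+B),\ \ n(\lambda_1\lambda_2;AB)\ \le\
n(\lambda_1;A)+n(\lambda_2;B),
\]
the first of which also holds for $n_\pm$ and for functions. It implies that none
of the above functionals changes when a term with $\Delta_p=0$ is added.

Fix exponents $1/m<p_0<p<p_1<\infty$. For bounded $\phi$, integration of the
distribution function gives
\begin{equation}\label{tails}
\limsup_{\lambda\to0}\Bigl(\lambda^{p-p_0}\int_{|\phi|>\lambda}|\phi|^{p_0}d\mu
+\lambda^{p-p_1}\int\min(|\phi|,\lambda)^{p_1}d\mu\Bigr)\le C\Delta_p(\phi).
\end{equation}
The same holds for a sequence of singular values, with sums in place of integrals.

\subsection{Two abstract lemmas}

\begin{lemma}\label{orth}
Let $A,B\in\Sch_{p,\infty}$ and $A^*B,AB^*\in\Sch^0_{p/2,\infty}$. Then each of
$\Delta_p,\delta_p$ takes the same value on $A+B$ as on $A\oplus B$. If $A,B$ are
self-adjoint, this is also true of $\Delta_p^\pm,\delta_p^\pm$.
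\end{lemma}

\begin{proof}
The argument is that of \cite[Theorem 2.2]{III} and \cite[Theorem 2.3]{PY}. Let $X$
be the row $(A\ \ B)$. Modulo $\Sch^0_{p/2,\infty}$ we have $XX^*=(A+B)(A+B)^*$
and $X^*X=A^*A\oplus B^*B$. This gives the first claim. In the self-adjoint case,
\cite[Corollary 2.6]{PY} states that
$(A+B)_\pm-A_\pm-B_\pm\in\Sch^0_{p,\infty}$, so it remains to apply the first claim
to $A_\pm$ and $B_\pm$.
\end{proof}

\begin{lemma}[{\cite[Theorem 2.7]{PY}}]\label{refl}
If $A$ is compact and self-adjoint, $S$ is unitary and
$SAS^*+A\in\Sch^0_{p,\infty}$, then $\Delta_p^\pm(A)=\frac12\Delta_p(A)$ and
$\delta_p^\pm(A)=\frac12\delta_p(A)$.
\end{lemma}

\subsection{Hankel operators and functions on the disc}
For $z\in\D$ let $k_z=(1-|z|^2)^{1/2}(z^j)_{j\ge0}$. The hyperbolic distance $d$
is normalized so that
\[
\rho(z,w):=|\langle k_z,k_w\rangle|
=\frac{(1-|z|^2)^{1/2}(1-|w|^2)^{1/2}}{|1-\bar wz|}=\frac1{\cosh(d(z,w)/2)}.
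\]
We put $\phi^{[R]}(z)=\sup\{|\phi(w)|:d(z,w)<R\}$. Summing a geometric progression
gives
\begin{equation}\label{loewner}
\langle\Gamma(h)k_z,k_{\bar w}\rangle
=(1-|z|^2)^{1/2}(1-|w|^2)^{1/2}\,\frac{f_h(z)-f_h(w)}{z-w}.
\end{equation}
In particular $(1-|z|^2)|f_h'(z)|\le\|\Gamma(h)\|$. By integration and Cauchy's
estimates,
\begin{equation}\label{bloch}
|f_h(z)|\le\tfrac12\|\Gamma(h)\|\,d(0,z),\qquad \sup|U_h|\le C_0\|\Gamma(h)\|.
\end{equation}

We quote three classical results. The Peller--Semmes theorem
\cite[Chapter 6]{Pel}, \cite{Sem} says that
\begin{equation}\label{peller}
\|\Gamma(h)\|_{\Sch_s}\asymp\|U_h\|_{L^s(\mu)},\qquad 1/m<s<\infty,
\end{equation}
the two sides being finite simultaneously. The Adamyan--Arov--Krein theorem
\cite[Chapter 4]{Pel} says that there is a Hankel operator of rank at most $n$ at
distance $s_{n+1}(\Gamma(h))$ from $\Gamma(h)$ in operator norm. The Forelli--Rudin
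estimate \cite[Theorem 1.7]{HKZ} is
\begin{equation}\label{FR}
\int\frac{(1-|w|^2)^a}{|1-\bar wz|^{a+c}}\,d\mu(w)\le C(1-|z|^2)^{-c},
\qquad a>1,\ c>0.
\end{equation}

The operator $P_w=\langle\cdot,k_w\rangle k_{\bar w}$ is the Hankel matrix of the
sequence $(1-|w|^2)\bar w^j$. For $\phi\in L^\infty\cap L^s(\mu)$ with some
$s<\infty$, define the Hankel matrix
\[
T\phi=\frac1{\pi(m-1)!}\int\phi(w)P_w\,d\mu(w).
\]
The integral converges entrywise, and in trace norm if $\phi\in L^1(\mu)$. Since
$\int|w|^{2j}(1-|w|^2)^{m-1}dA=\pi j!(m-1)!/(j+m)!$, we have $TU_h=\Gamma(h)$
whenever $U_h$ is such a function.

\begin{lemma}\label{synth}
For $1/m<s<\infty$ we have $\|T\phi\|_{\Sch_s}\le C\|\phi^{[1]}\|_{L^s(\mu)}$.
\end{lemma}

\begin{proof}
If $T\phi=\Gamma(g)$, then
\begin{equation}\label{kernel}
|U_g(z)|\le C\int K(z,w)|\phi(w)|\,d\mu(w),\qquad
K(z,w)=\frac{(1-|z|^2)^m(1-|w|^2)}{|1-\bar wz|^{m+1}}.
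\end{equation}
For $s>1$ the kernel $K$ is bounded on $L^s(\mu)$, by \eqref{FR} and Schur's test
with the function $(1-|z|^2)^{1/(2s)}$. For $s\le1$, cover $\D$ with bounded
multiplicity by hyperbolic discs $Q_i$ of radius $1/2$ with centres $w_i$. Then
$|U_g(z)|^s\le C\sum_iK(z,w_i)^s\sup_{Q_i}|\phi|^s$, and
$\int K(z,w_i)^sd\mu(z)\le C$ by \eqref{FR}. In both cases \eqref{peller} finishes
the proof.
\end{proof}

\begin{lemma}\label{equiv}
Let $U=U_h$ be bounded. Then $\Gamma(h)\in\Sch_{p,\infty}$ if and only if
$\Delta_p(U)<\infty$. In that case
\begin{equation}\label{equiv1}
\Delta_p(\Gamma(h))\asymp\Delta_p(U),\qquad\Delta_p(U^{[R]})\le C_R\Delta_p(U).
\end{equation}
Moreover, let $\phi=U\1_{\{\eps\lambda<|U|\le\lambda/\eps\}}$ and
$G=\Gamma(h)-T\phi$. Then for every $\delta>0$,
\begin{equation}\label{trunc}
\lim_{\eps\to0}\limsup_{\lambda\to0}\lambda^pn(\delta\lambda;G)=0.
\end{equation}
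\end{lemma}

\begin{proof}
Let $\Gamma(h)\in\Sch_{p,\infty}$. Choose $\Gamma(g)$ of rank at most
$n(\lambda;\Gamma(h))$ with $\|\Gamma(h-g)\|\le\lambda$. Its nonzero singular
values satisfy $s_k(\Gamma(g))\le2s_k(\Gamma(h))$. By \eqref{bloch} and
\eqref{peller},
\[
n((C_0+1)\lambda;U)\le n(\lambda;U_g)\le
C\lambda^{-p_0}\sum_{s_k(\Gamma(h))>\lambda}s_k(\Gamma(h))^{p_0}.
\]
Hence $\Delta_p(U)\le C\Delta_p(\Gamma(h))$ by \eqref{tails}.

Conversely, let $\Delta_p(U)<\infty$. Functions of the form $(1-|z|^2)^m|u|$ with
$u$ analytic keep this form under automorphisms of $\D$. So subharmonicity gives
$U^{[R]}(z)^{p_0}\le C\int_{d(z,w)<R+1}|U|^{p_0}d\mu$. If $U^{[R]}(z)>\lambda$ and
$c_R$ is small, the set $\{|U|\le c_R\lambda\}$ contributes at most
$\lambda^{p_0}/2$ to the right side. Integrating in $z$, we get
$n(\lambda;U^{[R]})\le C_R\lambda^{-p_0}\int_{|U|>c_R\lambda}|U|^{p_0}d\mu$. This
yields the second relation in \eqref{equiv1}.

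For $\eps\le1$ we have $G=T(U\1_{\{|U|>\lambda/\eps\}})+T(U\1_{\{|U|\le\eps\lambda\}})$.
Apply Lemma~\ref{synth} to the first term with $s=p_0$ and to the second with
$s=p_1$. The two maximal functions are at most
$U^{[1]}\1_{\{U^{[1]}>\lambda/\eps\}}$ and $\min(U^{[1]},\eps\lambda)$. By
\eqref{tails},
\[
\limsup_{\lambda\to0}\lambda^pn(\delta\lambda;G)\le
C\bigl(\delta^{-p_0}\eps^{p-p_0}+\delta^{-p_1}\eps^{p_1-p}\bigr)\Delta_p(U).
\]
This proves \eqref{trunc}. For $\eps=\delta=1$ we have $G=\Gamma(h)$, which gives
$\Delta_p(\Gamma(h))\le C\Delta_p(U)$.
\end{proof}

\section{Localization principle}

In the following statement the two symbols may be singular at the same points of
the circle. Only the regions of the disc where they are large must be far apart.

\begin{theorem}\label{loc}
Let $\Gamma_i=\Gamma(h_i)\in\Sch_{p,\infty}$ and $U_i=U_{h_i}$ for $i=1,2$. Suppose
that
\begin{equation}\label{sep}
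\Delta_p\bigl(\min(|U_1|,U_2^{[R]})\bigr)=0\quad\text{for every }R>0.
\end{equation}
Then $\Gamma_2^*\Gamma_1$ and $\Gamma_2\Gamma_1^*$ belong to
$\Sch^0_{p/2,\infty}$, so that Lemma~\ref{orth} applies.
\end{theorem}

\begin{proof}
Hankel matrices are symmetric, so the two products are entrywise complex
conjugates. We consider the first. Fix $\eps\in(0,1)$ and write
$\Gamma_i=T\phi_i+G_i$ as in Lemma~\ref{equiv}. The sets
$X_i=\{|U_i|>\eps\lambda\}$ have measure $O(\lambda^{-p})$. We claim that
\begin{equation}\label{tracesmall}
\|(T\phi_2)^*T\phi_1\|_{\Sch_1}=o(\lambda^{2-p}),\qquad\lambda\to0.
\end{equation}

For $x\in\ell^2$, the Cauchy--Schwarz inequality gives Carleman's inequality
\[
\int|\langle x,k_w\rangle|^4d\mu(w)
=\pi\sum_n\frac1{n+1}\Bigl|\sum_{j\le n}x_jx_{n-j}\Bigr|^2\le\pi\|x\|^4.
\]
By duality, $\|\int\psi(w)k_w\,d\mu\|\le C\|\psi\|_{L^{4/3}(\mu)}$. Since
$P_w^*k_{\bar z}=\langle k_{\bar z},k_{\bar w}\rangle k_w$, it follows that
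\[
\|(T\phi_2)^*k_{\bar z}\|\le
C\frac\lambda\eps\Bigl(\int_{X_2}\rho(z,w)^{4/3}d\mu(w)\Bigr)^{3/4}.
\]
We have $\|(T\phi_2)^*P_z\|_{\Sch_1}=\|(T\phi_2)^*k_{\bar z}\|$. Integrating
against $|\phi_1(z)|$ and using H\"older's inequality, we obtain
\[
\|(T\phi_2)^*T\phi_1\|_{\Sch_1}\le C(\lambda/\eps)^2\mu(X_1)^{1/4}I^{3/4},
\qquad I=\int_{X_1}\int_{X_2}\rho^{4/3}\,d\mu\,d\mu.
\]
The part of $I$ with $d(z,w)<R$ is at most
$C_R\,n(\eps\lambda;\min(|U_1|,U_2^{[R]}))$, which is $o(\lambda^{-p})$. On the
remaining part, $\rho^{4/3}\le\cosh(R/2)^{-2/15}\rho^{6/5}$. The kernel
$\rho^{6/5}$ is bounded on $L^2(\mu)$, by \eqref{FR} and Schur's test with
$(1-|z|^2)^{1/2}$. So this part is at most
$C\cosh(R/2)^{-2/15}\mu(X_1)^{1/2}\mu(X_2)^{1/2}$. As $R$ is arbitrary,
$I=o(\lambda^{-p})$, and \eqref{tracesmall} follows.

Now
$\Gamma_2^*\Gamma_1=(T\phi_2)^*T\phi_1+G_2^*\Gamma_1+\Gamma_2^*G_1-G_2^*G_1$.
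For $0<\delta<1$, the Ky Fan inequalities and \eqref{tracesmall} give
\[
n(4\lambda^2;\Gamma_2^*\Gamma_1)\le o(\lambda^{-p})+
\sum_{i=1,2}\bigl(2n(\delta\lambda;G_i)+n(\lambda/\delta;\Gamma_i)\bigr).
\]
Multiply by $\lambda^p$ and let $\lambda\to0$, then $\eps\to0$, then $\delta\to0$.
By \eqref{trunc} the result is $\Delta_{p/2}(\Gamma_2^*\Gamma_1)=0$.
\end{proof}

\section{Symmetry principle}

We now show that the symbol can affect the asymmetry of the spectrum only through
its non-tangential behaviour at $1$ and $-1$. For $\zeta\in\T$ put
\[
\omega_\zeta(z)=\frac{1-|z|^2}{|\zeta-z|}\in(0,2),\qquad
\Omega_\eps(\zeta)=\{z\in\D:\omega_\zeta(z)\ge\eps\}.
\]
The set $\Omega_\eps(\zeta)$ is a Stolz region with vertex $\zeta$.

\begin{theorem}\label{sym}
Let $h$ be real and $\Gamma=\Gamma(h)\in\Sch_{p,\infty}$. Suppose that
$\Delta_p(U_h\1_{\Omega_\eta(\pm1)})=0$ for both signs and every $\eta>0$. Then
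$\Delta_p^\pm(\Gamma)=\frac12\Delta_p(\Gamma)$ and
$\delta_p^\pm(\Gamma)=\frac12\delta_p(\Gamma)$.
\end{theorem}

\begin{proof}
Identify $\ell^2(\Z_+)$ with the Hardy space in $L^2(\T)$, and extend all operators
by zero. As in \cite[Section 4.1]{PY}, let $S$ be multiplication by
$\operatorname{sign}\Im\tau$, $\tau\in\T$. The function $|k_{\bar w}(\tau)|^2$ is
the Poisson kernel at $w$. For $\Im w>0$, integrating it over the lower semicircle
gives
\[
\|(S-I)k_{\bar w}\|^2=\|(S+I)k_w\|^2\le C\max\{\omega_1(w),\omega_{-1}(w)\}.
\]
The same holds for $\Im w<0$ with $S$ replaced by $-S$. Therefore
$\|SP_w+P_wS\|_{\Sch_1}\le C\eta^{1/2}$ for non-real $w$ outside
$\Omega=\Omega_\eta(1)\cup\Omega_\eta(-1)$.

Write $\Gamma=T\phi+G$ as in Lemma~\ref{equiv}, and let
$X=\{|U_h|>\eps\lambda\}$. Then
\begin{align*}
n(3\lambda;S\Gamma+\Gamma S)
&\le2n(\lambda;G)+\lambda^{-1}\|S\,T\phi+(T\phi)S\|_{\Sch_1}\\
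&\le2n(\lambda;G)+C\eps^{-1}\bigl(\mu(X\cap\Omega)+\eta^{1/2}\mu(X)\bigr).
\end{align*}
Multiply by $\lambda^p$ and let $\lambda\to0$, then $\eta\to0$, then $\eps\to0$. We
find that $S\Gamma+\Gamma S\in\Sch^0_{p,\infty}$, and Lemma~\ref{refl} applies.
\end{proof}

\section{Spectral asymptotics for Hankel operators in $\ell^2(\Z_+)$}

This section proves Theorem~\ref{main}. The central step is Theorem~\ref{split},
which removes one frequency from an otherwise arbitrary sequence.

\subsection{The model sequence}
We use the following result of Pushnitski and Yafaev.

\begin{theorem}[{\cite[Theorem 1.1]{II}}]\label{model}
We have $n^\alpha\lambda_n^+(\Gamma(q))\to\varkappa$ and
$n^\alpha\lambda_n^-(\Gamma(q))\to0$.
\end{theorem}

Note that $\Gamma(q_\zeta)=V\Gamma(q)V$, where $V$ is the unitary diagonal matrix
with entries $\zeta^{-j}$, and that $U_{q_\zeta}(z)=U_q(\bar\zeta z)$. Put
$\Lambda_\zeta(z)=\log(4/|\zeta-z|)$. In the coordinates $1-z=te^{i\theta}$,
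$|\theta|<\pi/2$, we have
\begin{equation}\label{polar}
\omega_1=2\cos\theta-t,\qquad d\mu=\omega_1^{-2}\,d\Lambda_1\,d\theta.
\end{equation}

\begin{lemma}\label{Uq}
For every $m\ge1$ we have, uniformly in $\D$,
\begin{equation}\label{uq}
(1-z)^mu_q(z)=(m-1)!\,\Lambda_1(z)^{-\alpha}+O(\Lambda_1(z)^{-\alpha-1}).
\end{equation}
In particular, $\cZ(q_\zeta)=\T$ and $b_{q_\zeta}=\1_{\{\zeta\}}$. For $m>\alpha$
and $0<\eps\le1/2$,
\begin{equation}\label{uq2}
\Delta_p(U_q\1_{\{\omega_1<\eps\}})\le C\eps^{mp-1},\qquad
\Delta_p(U_q)=\delta_p(U_q)=\sigma_m.
\end{equation}
\end{lemma}

\begin{proof}
Let $e(j)=(j+1)\cdots(j+m)q(j)$, extended by zero to $j<0$, and let $\nabla$ be the
backward difference. The left side of \eqref{uq} equals $\sum\nabla^me(j)z^j$, and
\begin{align*}
\nabla^{m-1}e(j)&=(m-1)!(\log j)^{-\alpha}+O((\log j)^{-\alpha-1}),\\
\nabla^{m+i}e(j)&=O(j^{-1-i}(\log j)^{-\alpha-1}),\qquad i=0,1.
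\end{align*}
Let $N=[4/|1-z|]$. Replacing $z^j$ by $1$ for $j\le N$ produces $\nabla^{m-1}e(N)$,
with an error $O((\log N)^{-\alpha-1})$. Summation by parts bounds the sum over
$j>N$ by the same quantity. This proves \eqref{uq}, and the case $m=1$ gives
$b_{q_\zeta}$.

Thus $|U_q|\le C\omega_1^m\Lambda_1^{-\alpha}$. The region $t>1$ contributes
$O(\lambda^{-1/m})=o(\lambda^{-p})$ to $n(\lambda;U_q)$. Where $t\le1$ and
$\omega_1<1/2$, we have $|d\theta|\le C|d\omega_1|$ at fixed $t$. So the rest of
$\{\omega_1<\eps\}$ contributes at most
$C\lambda^{-p}\int_0^\eps\omega^{mp-2}d\omega$. Finally, \eqref{polar} and
\eqref{uq} give
\[
\lim_{\lambda\to0}\lambda^pn(\lambda;U_q\1_{\Omega_\eps(1)})
=((m-1)!)^p\int_{2\cos\theta\ge\eps}(2\cos\theta)^{mp-2}d\theta,
\]
which tends to $\sigma_m$ as $\eps\to0$.
\end{proof}

\subsection{Splitting off one frequency}

\begin{lemma}\label{radial}
Let $\Gamma(g)\in\Sch_{p,\infty}$, $\zeta\in\cZ(g)$ and $b_g(\zeta)=0$. Then
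$\Delta_p(U_g^{[R]}\1_{\Omega_\eps(\zeta)})=0$ for all $R,\eps>0$.
\end{lemma}

\begin{proof}
We may assume $\zeta=1$. The function $\psi=(z^{m-1}f_g)'$ satisfies
$\psi^{(m-1)}=u_g$. By the hypothesis and \eqref{bloch},
\begin{equation}\label{psi}
\psi(r)=o\bigl((1-r)^{-1}|\log(1-r)|^{-\alpha}\bigr),\qquad r\to1.
\end{equation}
Give the half-plane $\Re\xi>0$ the hyperbolic metric $|d\xi|/\Re\xi$. Choose
$R'>R$ larger than the distance from $1$ to the points of the arc $|\xi|=1$,
$\Re\xi\ge\eps/2$.

Fix $K>1$. Call $z\in\Omega_\eps(1)$ exceptional if
$\Lambda_1(z)\le K^{-1}\lambda^{-p}$ or $U_g^{[R'+1]}(z)>K\lambda$. By
\eqref{polar} and \eqref{equiv1}, for small $\lambda$ the exceptional set has
measure at most $C(K^{-1}+K^{-p})\lambda^{-p}$, with $C$ independent of $K$. It
therefore suffices to show that, for small $\lambda$, we have
$U_g^{[R]}\le\lambda$ at all other points of $\Omega_\eps(1)$.

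If not, there are $\lambda_n\to0$ and non-exceptional $z_n$ with
$U_g^{[R]}(z_n)>\lambda_n$. Then $t_n=|1-z_n|\to0$, and we may assume that
$(1-z_n)/t_n$ converges to a point $\xi_0$ of the arc. In the coordinate $\xi$
defined by $z=1-t_n\xi$, the metric of $\D$ converges locally uniformly to that of
the half-plane. Let $Q$ be the hyperbolic disc of radius $R'$ about $\xi_0$, and
put $\psi_n(\xi)=\lambda_n^{-1}t_n\psi(1-t_n\xi)$. The functions
\begin{equation}\label{psin}
|\psi_n^{(m-1)}(\xi)|=\lambda_n^{-1}|U_g(1-t_n\xi)|\,(2\Re\xi-t_n|\xi|^2)^{-m}
\end{equation}
are uniformly bounded on $Q$ for large $n$. Since
$\Lambda_1(z_n)^{-\alpha}\le K^\alpha\lambda_n$, relation \eqref{psi} shows that
$\psi_n\to0$ uniformly on the nonempty interval $Q\cap\R$. Hence
$\psi_n^{(m-1)}\to0$ on this interval in the sense of distributions. By Montel's
theorem and uniqueness, $\psi_n^{(m-1)}\to0$ locally uniformly on $Q$. As $R<R'$,
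\eqref{psin} now gives $U_g^{[R]}(z_n)/\lambda_n\to0$, a contradiction.
\end{proof}

\begin{theorem}\label{split}
Let $\Gamma(h)\in\Sch_{p,\infty}$ and $\zeta\in\cZ(h)$. Put $b=b_h(\zeta)$ and
$g=h-bq_\zeta$. Then
\[
\Delta_p(\Gamma(h))=\varkappa^p|b|^p+\Delta_p(\Gamma(g)),\qquad
\Delta_p(U_h)=\sigma_m|b|^p+\Delta_p(U_g).
\]
If $h$ is real and $\zeta\in\{1,-1\}$, then also
$\Delta_p^\pm(\Gamma(h))=\varkappa^pb_\pm^p+\Delta_p^\pm(\Gamma(g))$. All three
relations hold with $\delta$ in place of $\Delta$.
\end{theorem}

\begin{proof}
Lemma~\ref{radial} applies to $g$. We check \eqref{sep} for $U_1=bU_{q_\zeta}$ and
$U_2=U_g$. The minimum in \eqref{sep} is at most $U_2^{[R]}$ on
$\Omega_\eps(\zeta)$ and at most $|U_1|$ elsewhere. By Lemma~\ref{radial} and
\eqref{uq2}, its $\Delta_p$ is $O(\eps^{mp-1})$ for every small $\eps$, hence zero.
The relations for operators follow from Theorems~\ref{loc} and~\ref{model}.

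Next, $|U_h|$ differs from $\max(|U_1|,|U_2|)$ by at most $\min(|U_1|,|U_2|)$,
whose $\Delta_p$ is zero. Also
\[
n(\lambda;\max(|U_1|,|U_2|))=n(\lambda;U_1)+n(\lambda;U_2)-o(\lambda^{-p}).
\]
Together with \eqref{uq2}, this gives the relations for $U_h$.
\end{proof}

\subsection{The lower bound}
We use the continuous Szeg\H o theorem \cite[Section 8.6]{GS}. Let $k\in L^1(\R)$
be real and even, with $\widehat k(\xi)=\int k(x)e^{-ix\xi}dx$ integrable, and let
$\eps>0$ satisfy $|\{\widehat k=\eps\}|=0$. Then the operator with kernel $k(x-y)$
on an interval of length $X$ has $\frac X{2\pi}|\{\widehat k>\eps\}|+o(X)$
eigenvalues above $\eps$.

The Fourier transforms of $1/(2\cosh(x/2))$ and $x/(2\sinh(x/2))$ are $\gamma$ and
$\gamma^2$, where $\gamma(\xi)=\pi/\cosh\pi\xi$. Note that
$\frac1{2\pi}\int\gamma^p\,d\xi=\varkappa^p$.

\begin{proof}[Proof of Theorem~\ref{main}\,\textup{(i)}]
It suffices to treat the sign $+$. Write $\Gamma=\Gamma(h)$, $f=f_h$, $b=b_h$, and
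fix a finite set $Z\subset\cZ(h)$ invariant under conjugation. Since
$b(\bar\zeta)=\overline{b(\zeta)}$, the matrix
$\mathsf B=(b(\zeta)\delta_{\eta,\bar\zeta})_{\eta,\zeta\in Z}$ is Hermitian. Its
eigenvalues are $b(\zeta)$ for each real $\zeta\in Z$, and $\pm|b(\zeta)|$ for each
pair of non-real conjugate points.

Fix $\eps\in(0,1)$, finitely many disjoint compact intervals
$I_i\subset[\eps,1/\eps]$, and points $\tau_i\in I_i$. Let $\vartheta$ be the
largest oscillation of $\tau^{-\alpha}$ on one of these intervals. With
$r(x)=\tanh(x/2)$, define
\[
J\varphi=2^{-1/2}\sum_{\zeta\in Z}\int\varphi_\zeta(x)k_{\zeta r(x)}\,dx,\qquad
\varphi\in\bigoplus_iL^2(\lambda^{-p}I_i;\C^Z).
\]
The $(\eta,\zeta)$ entry of the kernel of $J^*J$ is $1/(2\cosh\frac{x-y}2)$ if
$\eta=\zeta$, and $O(e^{-(x+y)/2})$ otherwise. By \eqref{loewner} and
\eqref{bloch}, the corresponding entry for $J^*\Gamma J$ is
$O((x+y)e^{-(x+y)/2})$ if $\eta\ne\bar\zeta$. If $\eta=\bar\zeta$, it equals
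\[
\frac1{2\sinh\frac{x-y}2}\int_y^x\tfrac12(1-r(t)^2)f'(\zeta r(t))\,dt.
\]
The integrand is $(b(\zeta)+o(1))t^{-\alpha}$ as $t\to\infty$, by \eqref{bdef}.

Let $W_i$ be the convolution operator on $\lambda^{-p}I_i$ with matrix symbol
$\tau_i^{-\alpha}\gamma^2\mathsf B-\gamma I$. The distances between the dilated
intervals tend to infinity, so the blocks linking different intervals tend to zero
in norm. Schur's test gives
\[
\limsup_{\lambda\to0}\Bigl\|J^*(\lambda^{-1}\Gamma-I)J-\bigoplus_iW_i\Bigr\|
\le\pi^2\|\mathsf B\|\vartheta.
\]
Suppose that the right side is less than $\eps$. For small $\lambda$, we then have
$\langle\Gamma J\varphi,J\varphi\rangle>\lambda\|J\varphi\|^2$ for all nonzero
$\varphi$ in the spectral subspace of $\bigoplus W_i$ for $(\eps,\infty)$. In
particular, $J$ is injective on this subspace. By the variational principle and
Szeg\H o's theorem,
\[
\delta_p^+(\Gamma)\ge\frac1{2\pi}\sum_\beta\sum_i|I_i|\,
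\bigl|\{\xi:\beta\tau_i^{-\alpha}\gamma(\xi)^2-\gamma(\xi)>\eps\}\bigr|,
\]
where $\beta$ runs over the eigenvalues of $\mathsf B$. Let the intervals fill
$[\eps,1/\eps]$ with mesh tending to zero, and then let $\eps\to0$. We obtain
\[
\delta_p^+(\Gamma)\ge\frac1{2\pi}\sum_\beta
\bigl|\{(\tau,\xi):\tau>0,\ \beta\gamma(\xi)>\tau^\alpha\}\bigr|
=\varkappa^p\sum_\beta\beta_+^p.
\]
The supremum of the right side over $Z$ is $(a^+)^p$.
\end{proof}

\subsection{Asymptotics of eigenvalues}

\begin{proof}[Proof of Theorem~\ref{main}\,\textup{(ii), (iii)}]
If $\Gamma(h)\notin\Sch_{p,\infty}$, both conditions in (ii) fail, by
Lemma~\ref{equiv}. So let $\Gamma(h)\in\Sch_{p,\infty}$. For finite
$Z\subset\cZ(h)$ put $h_Z=\sum_{\zeta\in Z}b_h(\zeta)q_\zeta$. Apply
Theorem~\ref{split} successively at the points of $Z$, and take the infimum over
$Z$. This shows that $\Sigma(h)<\infty$, that $\delta_p(U_h)\ge\sigma_m\Sigma(h)$,
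and that
\begin{equation}\label{excess}
\begin{aligned}
E&:=\Delta_p(\Gamma(h))-\varkappa^p\Sigma(h)=\inf_Z\Delta_p(\Gamma(h-h_Z)),\\
D&\phantom{:}=\Delta_p(U_h)-\sigma_m\Sigma(h)=\inf_Z\Delta_p(U_{h-h_Z}).
\end{aligned}
\end{equation}
Hence $E\asymp D$ by \eqref{equiv1}, and \eqref{crit} is equivalent to $E=0$.

We have $(a^+)^p+(a^-)^p=\varkappa^p\Sigma(h)$ and $n=n_++n_-$. So \eqref{weyl}
implies $E=0$. Conversely, if $E=0$, then part (i) gives
\[
(a^\pm)^p\le\delta_p^\pm(\Gamma(h))\le\Delta_p^\pm(\Gamma(h))
\le\Delta_p(\Gamma(h))-\delta_p^\mp(\Gamma(h))\le(a^\pm)^p.
\]
This proves (ii).

For (iii), let $g=h-h_{\{1,-1\}}$. By Lemma~\ref{radial}, Theorem~\ref{sym} applies
to $g$. Together with Theorem~\ref{split}, it gives
\begin{align*}
\Delta_p^\pm(\Gamma(h))&=\varkappa^p\bigl(b_h(1)_\pm^p+b_h(-1)_\pm^p\bigr)
+\tfrac12\Delta_p(\Gamma(g)),\\
\Delta_p(\Gamma(g))&=2\varkappa^p\sum_{\Im\zeta>0}|b_h(\zeta)|^p+E.\qedhere
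\end{align*}
\end{proof}

\section{Almost periodic entries and error terms}

Here we prove Theorems~\ref{ap} and~\ref{sharp}. The integer $m$ does not occur in
their statements, so we take it large enough that $m\ge3$, $m>[\alpha+1/2]$ and
$(m-1)p\ge3$. We write $r=|z|$ and $\Lambda=\log(4/(1-r))$.

\subsection{Singular value estimates}
Let $x(j)\ge0$ satisfy $\limsup N^{-1}\sum_{j\le N}x(j)\le A$. Summation over
dyadic blocks gives, for $k\ge0$ and $\beta>0$,
\begin{equation}\label{abel}
\limsup_{r\to1}\,(1-r)^{k+1}\Lambda^\beta
\sum_{j\ge2}x(j)j^k(\log j)^{-\beta}r^j\le CA.
\end{equation}
Since $\Lambda\le\Lambda_\zeta+\log(2/\omega_\zeta)$, formula \eqref{uq} implies
\begin{equation}\label{uq3}
|U_{q_\zeta}|\le C\omega_\zeta^{m-1}\Lambda^{-\alpha}.
\end{equation}
We also note that $\int\omega_\zeta(re^{i\theta})^td\theta\le C_t(1-r)$ for $t>1$.

\begin{lemma}\label{twonorm}
Let $0<s<p$. Suppose that
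\[
\limsup_{r\to1}\Lambda^\alpha\max_{|z|=r}|U_g|\le A,\qquad
\limsup_{r\to1}\frac{\Lambda^{\alpha s}}{1-r}\int|U_g(re^{i\theta})|^sd\theta\le A'.
\]
Then $\Gamma(g)\in\Sch_{p,\infty}$ and $\Delta_p(\Gamma(g))\le CA^{p-s}A'$.
\end{lemma}

\begin{proof}
Increasing $A$ and $A'$ slightly, we may assume both inequalities strict. For small
$\lambda$, the set $\{|U_g|>\lambda\}$ then lies in $\{\Lambda\le(A/\lambda)^p\}$.
As $d\mu\le(1-r)^{-1}d\Lambda\,d\theta$, its measure is at most
\[
O(1)+A'\lambda^{-s}\int_0^{(A/\lambda)^p}\Lambda^{-s/p}d\Lambda
=O(1)+CA^{p-s}A'\lambda^{-p}.
\]
Now use Lemma~\ref{equiv}.
\end{proof}

\begin{lemma}\label{errors}
If $g$ satisfies \eqref{err} with $M=[\alpha+1/2]$, then
$\Gamma(g)\in\Sch^0_{p,\infty}$.
\end{lemma}

\begin{proof}
By \eqref{abel}, the first hypothesis of Lemma~\ref{twonorm} holds with $A=0$. The
Taylor coefficients of $(1-z)^Mu_g$ are $O(j^{m-1-M}(\log j)^{-\alpha})$.
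Parseval's identity and \eqref{abel} give, on the circle $|z|=r$,
\[
\int\omega_1^{-2M}|U_g|^2d\theta\le C(1-r)\Lambda^{-2\alpha}.
\]
If $\alpha<1/2$, then $M=0$, and this is the second hypothesis with $s=2$.
Otherwise $p\le2$. Since $\alpha<M+1/2$, we can choose $s<p$ with $1/s<M+1/2$. Then
$t=2Ms/(2-s)>1$, and
\[
\int|U_g|^sd\theta\le\Bigl(\int\omega_1^{-2M}|U_g|^2d\theta\Bigr)^{s/2}
\Bigl(\int\omega_1^td\theta\Bigr)^{1-s/2}\le C(1-r)\Lambda^{-\alpha s}.\qedhere
\]
\end{proof}

At $\alpha=1$ the triangle inequality in $\Sch_{1,\infty}$ loses a logarithm. The
next estimate avoids this loss.

\begin{lemma}\label{tree}
For a finite positive measure $\nu$ on $\T$ and $t>0$,
\[
\mu\Bigl\{z:\int\omega_\zeta(z)^3d\nu(\zeta)>t\Lambda\Bigr\}\le C\nu(\T)/t.
\]
\end{lemma}

\begin{proof}
For $n\ge0$, divide $\T$ into $2^n$ half-open dyadic arcs. Call an arc $I$ of
generation $n$ \emph{$t$-heavy} if $\nu(I)>t(n+1)$. There are finitely many such
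arcs. The minimal ones are disjoint, and each $t$-heavy arc contains one of them.
An arc of generation $n$ lies in exactly $n+1$ dyadic arcs. Hence there are at most
$\nu(\T)/t$ arcs that are $t$-heavy.

Let $2^{-n-1}<1-|z|\le2^{-n}$, so that $\Lambda\asymp n+1$. For $0\le i\le n$, let
$\mathcal D_i(z)$ consist of the arc of generation $n-i$ containing $z/|z|$ and its
neighbours. For $\zeta$ outside these arcs, $\omega_\zeta(z)\le C2^{-i}$. Thus
\[
\int\omega_\zeta(z)^3d\nu\le C\sum_{i=0}^n8^{-i}\sum_{I\in\mathcal D_i(z)}\nu(I).
\]
If the left side exceeds $t\Lambda$, then for some $i$ an arc
$I\in\mathcal D_i(z)$ is $c4^it$-heavy, with an absolute constant $c>0$. For given
$i$ and $I$, the set of $z$ with $I\in\mathcal D_i(z)$ has measure at most $C2^i$.
The total measure is therefore at most $C\sum_i2^i\nu(\T)/(4^it)$.
\end{proof}

\subsection{Proof of Theorem~\ref{ap}}
By Lemma~\ref{errors} and conjugation with diagonal unitaries, the error terms
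contribute an operator in $\Sch^0_{p,\infty}$. So we may assume $h=vq$.

In all three cases the means $\widehat v(\zeta)$ exist for every $\zeta$; in case
(b) they equal $\nu(\{\zeta\})$. The weights $w_j=(j+1)q(j)r^j$ satisfy
$\sum(j+1)|w_j-w_{j+1}|\le C(1-r)^{-1}\Lambda^{-\alpha}$. Summation by parts and
\eqref{uq} then show that $\cZ(h)=\T$ and $b_h=\widehat v$.

In case (c), $h(j)=o(1/j)$, so $\Gamma(h)$ is compact. If in addition
$\sum|\widehat v|^p=\infty$, then $a^\pm=\infty$, and Theorem~\ref{main}(i) gives
the result. In all remaining cases we show that $g=h-h_Z$ satisfies
$\Gamma(g)\in\Sch_{p,\infty}$, with $\Delta_p(\Gamma(g))$ arbitrarily small for
suitable finite $Z$. By \eqref{excess} this gives $E=0$, and hence \eqref{weyl}.

(a) The Fourier--Bohr series of $v$ converges to $v$ in the Besicovitch seminorm.
So we can arrange that $g=\widetilde vq$, where $\widetilde v$ has seminorm at most
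$\eps$. By \eqref{abel} and Parseval's identity, Lemma~\ref{twonorm} applies with
$s=2$, $A=C\eps$ and $A'=C\eps^2$.

(b) Let $Z$ consist of the atoms of $\nu$ of modulus greater than $\eps$, and let
$\widetilde\nu$ be the restriction of $|\nu|$ to $\T\setminus Z$. By \eqref{uq3},
$|U_g|\le C\Lambda^{-\alpha}\int\omega_\zeta^2\,d\widetilde\nu$. All sufficiently
short arcs have $\widetilde\nu$-measure at most $2\eps$, and
$\omega_\zeta(z)\le2(1-r)^{1/2}$ when $|\zeta-z|\ge(1-r)^{1/2}$. So
Lemma~\ref{twonorm} applies with $s=1$, $A=C\eps$ and $A'=C|\nu|(\T)$.

(c) Now $p\le1$ and $\sum|\widehat v|^p<\infty$. The Fourier--Bohr series converges
absolutely, and its sum is $v$ by the uniqueness theorem. Let $\widetilde\nu$ be
the measure with masses $|\widehat v(\zeta)|^p$ at the points $\zeta\notin Z$. By
\eqref{uq3} and the subadditivity of $x^p$,
$|U_g|^p\le C\Lambda^{-1}\int\omega_\zeta^3\,d\widetilde\nu$. Lemmas~\ref{tree}
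and~\ref{equiv} give
$\Delta_p(\Gamma(g))\le C\sum_{\zeta\notin Z}|\widehat v(\zeta)|^p$. \qed

\subsection{Proof of Theorem~\ref{sharp}}
It suffices to find complex examples, since one can then pass to the real or the
imaginary part.

(i) Here $M+1/2\le\alpha$. The sequences satisfying \eqref{err} form a Banach space
with the norm
\[
\|g\|=\max_{k\le M}\sup_j\,(j+2)^{1+k}(\log(j+2))^\alpha|g^{(k)}(j)|.
\]
If the claim were false, the closed graph theorem would give
$\|\Gamma(g)\|_{p,\infty}\le C\|g\|$. We construct sequences that violate this.

Let $X$ be large and $\lambda=X^{-\alpha}$. For integers $n\in[\sqrt X,X]$ put
$N_n=[X/n]$, so that $1\le N_n\le2^n$. Then $\mathcal N=\sum N_n\ge cX\log X$. Let
$\epsilon_k=\pm1$ be the Rudin--Shapiro signs, which satisfy
$|\sum_{k=1}^N\epsilon_ke^{ikt}|\le C\sqrt N$ for all $N$ and $t$ \cite{Rud}. Define
\[
w_{n,k}=\exp\bigl(-2^{-n}(1+2\pi ik)\bigr),\qquad
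g_n(j)=\lambda\sum_{k=1}^{N_n}\epsilon_k(1-|w_{n,k}|^2)\,\overline{w_{n,k}}^{\,j}.
\]
By Bernstein's inequality for trigonometric polynomials, for $k\le M$,
\[
|g_n^{(k)}(j)|\le C\lambda N_n^{k+1/2}2^{-n(1+k)}e^{-j2^{-n}}
\le Cn^{-\alpha}2^{-n(1+k)}e^{-j2^{-n}}.
\]
Hence $g=\sum\pm g_n$ satisfies \eqref{err} and $\|g\|\le C$, uniformly in $X$ and
in the signs.

Parseval's identity on $2^n\le j<2^{n+1}$ gives
$\|\Gamma(g_n)\|_{\Sch_2}^2=\sum(j+1)|g_n(j)|^2\ge c\lambda^2N_n$. Averaging over
the signs, we can choose them so that
$\|\Gamma(g)\|^2_{\Sch_2}\ge c\lambda^2\mathcal N$. Next, $\Gamma(g)$ is a sum of
the $\mathcal N$ operators $\pm\lambda P_{w_{n,k}}$, and the points $w_{n,k}$ are
uniformly separated in the hyperbolic metric. So \eqref{kernel} holds with $\phi$
equal to $\lambda$ times the indicator of the union of small disjoint discs around
these points. The $L^4$ bound for $K$ and \eqref{peller} give
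$\|\Gamma(g)\|_{\Sch_4}^4\le C\lambda^4\mathcal N$.

The rank of $\Gamma(g)$ is at most $\mathcal N$. Hence, for a small $c'>0$, the
singular values above $c'\lambda$ carry at least half of
$\|\Gamma(g)\|_{\Sch_2}^2$. By the Cauchy--Schwarz inequality there are at least
$c''\mathcal N$ of them. Thus
$\|\Gamma(g)\|_{p,\infty}^p\ge c\lambda^p\mathcal N\ge c\log X$, a contradiction as
$X\to\infty$.

(ii) If the claim were false, the closed graph theorem would give
\[
\|\Gamma(vq)\|_{p,\infty}\le C\bigl(\|v\|_{\ell^\infty}+\|\widehat v\|_{\ell^s}\bigr)
\]
for all Bohr almost periodic $v$ with $\widehat v\in\ell^s$. Take a finitely
supported $v$, and let $v_N$ be its $N$-periodic extension for large $N$. Then
$\|\widehat{v_N}\|_{\ell^s}\le\|v\|_{\ell^1}N^{1/s-1}\to0$. The quasi-norm
$\|\cdot\|_{p,\infty}$ is lower semicontinuous under entrywise convergence, as one
sees from finite sections. Hence
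$\|\Gamma(vq)\|_{p,\infty}\le C\|v\|_{\ell^\infty}$ for finitely supported $v$. By
the same semicontinuity, this holds for all bounded $v$. That contradicts (i) with
$M=0$. \qed

\section{Spectral asymptotics for Hankel operators in $L^2(\R_+)$}

This section answers the question raised in \cite[Section 6.4]{PY}. Let
$\bG(\mathbf h)$ be the operator in $L^2(\R_+)$ with kernel $\mathbf h(t+s)$. Put
$\mathbf q_0(t)=\chi_0(t)t^{-1}|\log t|^{-\alpha}$, where $\chi_0$ is smooth and
real, equals $1$ near $0$, and vanishes for $t\ge1/2$. By \cite[Theorem 6.1]{PY},
the conclusion of Theorem~\ref{model} holds for $\bG(\mathbf q_0)$.

\begin{theorem}\label{cont}
Let $\mathbf g$ be real, bounded on $[\eps,\infty)$ for each $\eps>0$, and
$o(t^{-1}|\log t|^{-\alpha})$ as $t\to0$. Suppose that
$\bG(\mathbf g)\in\Sch_{p,\infty}$. Then for every $\beta\in\R$,
\[
\Delta_p^\pm(\bG(\beta\mathbf q_0+\mathbf g))
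=\varkappa^p\beta_\pm^p+\Delta_p^\pm(\bG(\mathbf g)),
\]
and the same holds for $\delta_p^\pm$.
\end{theorem}

\begin{proof}
In the basis of Laguerre functions $\sqrt2e^{-t}L_j(2t)$, the operators
$\bG(\mathbf q_0)$ and $\bG(\mathbf g)$ become real Hankel matrices $\Gamma(h_0)$
and $\Gamma(g)$ \cite[Section 1.8]{Pel}. The vector $k_r$ corresponds to
$\sqrt{2s}\,e^{-st}$, where $s=(1+r)/(1-r)$. By \eqref{loewner},
\[
(1-r^2)f_g'(r)=2s\int_0^\infty t\,\mathbf g(t)e^{-st}dt,
\]
and similarly for $h_0$. Letting $s\to\infty$, we see that the limits \eqref{bdef}
exist at $\zeta=1$, with $b_g(1)=0$ and $b_{h_0}(1)=1$.

Since $\Delta_p(\Gamma(h_0))=\varkappa^p$, Theorem~\ref{split} gives
$\Gamma(h_0-q)\in\Sch^0_{p,\infty}$. We may therefore replace $\beta h_0+g$ by
$\beta q+g$, and apply Theorem~\ref{split} once more.
\end{proof}

Let $t_0>0$, $k\in\Z_+$, $c\in\R$ and $\alpha=k+1$. Let $\mathbf h$ be a real
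kernel as in \cite[Theorem 6.6]{PY}. That is, $\mathbf h\in C^{k+2}(\R_+)$, and for
distinct $\rho_\ell>0$,
\begin{align*}
\mathbf h(t)&=\mathbf b_0t^{-1}|\log t|^{-\alpha}+\mathbf g_0(t),&&t\le1/2,\\
\mathbf h(t)&=\frac{\mathbf b_\infty}{t(\log t)^{\alpha}}+\mathbf g_\infty(t)
+2\sum_{\ell=1}^L\Bigl(\frac{\mathbf b_\ell}{t(\log t)^{\alpha}}
+\mathbf g_\ell(t)\Bigr)\cos(\rho_\ell t-\psi_\ell),&&t\ge2.
\end{align*}
Here the derivatives of order $i\le k+2$ of each error term are
$o(t^{-1-i}|\log t|^{-\alpha})$ at the relevant end of $\R_+$.

\begin{corollary}\label{local}
For the kernel $\mathsf h(t)=c(t_0-t)^k\1_{(0,t_0)}(t)+\mathbf h(t)$ we have
\[
\lim_{n\to\infty}n\lambda_n^\pm(\bG(\mathsf h))^p
=\frac{t_0}{2\pi}(k!\,|c|)^p+\varkappa^p\Bigl((\mathbf b_0)_\pm^p
+(\mathbf b_\infty)_\pm^p+\sum_{\ell=1}^L|\mathbf b_\ell|^p\Bigr).
\]
\end{corollary}

\begin{proof}
The case $\mathbf b_0=0$ is \cite[Theorem 6.8]{PY}. Apply it to
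$\mathbf g=\mathsf h-\mathbf b_0\mathbf q_0$, and then use Theorem~\ref{cont} with
$\beta=\mathbf b_0$.
\end{proof}

\end{document}
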